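# Horizon Absorption of the Æther: A −2.5PN Test of Gravitational Lorentz Invariance with Black-Hole Binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave tests of Einstein-æther theory have relied on modified quadrupole emission, at Newtonian order in the phase, and on dipole emission, at −1 post-Newtonian (PN) order. We show that neither is the leading effect in a binary with a spinning black hole. The orbital motion drives the æther at the horizon, and the energy exchanged there changes the phase at −2.5PN order. A nonspinning hole absorbs at −1PN order, even when dipole radiation vanishes. We derive both terms in the one-parameter theory whose modes all travel at the speed of light, to first order in its coupling $c_a$ and in the spin, and we prove two-sided bounds on their coefficients. Rescaling published inspiral tests, we estimate that $c_a$ times a mass-weighted spin is below $10^{-3}$ for GW151226 and $7\times10^{-6}$ for GW230529. The same flux changes the periods of X-ray binaries. For its measured spin of about 0.2, LMC X-3 requires $c_a\lesssim10^{-7}$, sixty times below the best published limit.

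## I. Introduction

The first gravitational-wave (GW) detections made it possible to test Lorentz invariance with merging black holes (BHs). Yunes, Yagi and Pretorius [1] did so by mapping parameterized post-Einsteinian (ppE) bounds to Einstein-æther (EA) theory, in which a unit timelike vector selects a preferred frame [2]. They could use only the 0PN phase correction [3], because the BH sensitivities that control dipole radiation [4] were unknown. The resulting bounds were of order unity: $(c_+,c_-)\lesssim(0.8,1.1)$ for GW151226.

GW170817 has since fixed $|c_+|\lesssim10^{-15}$ through the speed of GWs [5], and pulsar timing gives $c_a<6\times10^{-6}$ [6] (see also [7]). Tests of GW generation have lagged behind, and an analysis of neutron-star mergers did not improve on existing limits [8]. The sensitivity of a nonspinning BH is now known, first in khronometric theory [9] and recently in EA theory through the work of Kidnew, Kovachik and Sibiryakov [10], which is the closest to ours. It does not depend on the mass, so two nonspinning BHs emit no dipole radiation.

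These studies account for the energy sent to infinity, but energy also crosses the horizons. In General Relativity (GR) this tidal heating enters at $+2.5$PN order for spinning holes and at $+4$PN order otherwise [11]. It is small because the tidal perturbation has size $v^6$, where $v$ is the orbital velocity. In EA theory the hole is also perturbed by its own motion through the æther, and this perturbation has size $v$. The flux is quadratic in the perturbation, so both terms move down by five PN orders.

This paper computes that flux. The matching and energy-balance methods are those of [11]. The extraction of rotational energy is Zel'dovich's mechanism, which has been treated for other fields in [12]. To our knowledge, the æther flux and its effect on binaries have not been derived before.

Section II describes the æther around a BH. Section III derives the horizon flux, Sec. IV compares it with observations, and Sec. V concludes. The appendices prove the inequalities used in the main text.

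### A. Summary of Key Results

Our quantitative results concern *luminal* EA theory, in which the tensor, vector and scalar modes all travel at the speed of light. Cosmic rays disfavor slower modes [13], so this is the viable theory without superluminal propagation. It also lies on the branch where $c_a$ is least constrained.

> **The leading correction to the inspiral of a spinning BH enters at −2.5PN order.**

Consider a hole of mass $M$ and horizon angular velocity $\boldsymbol\Omega_H$, past which the æther streams with velocity $\mathbf V(t)$. It absorbs the mean power

$$
\mathcal F=c_aM^2\left\langle\kappa_0|\dot{\mathbf V}|^2-\kappa_1\,\boldsymbol\Omega_H\cdot(\mathbf V\times\dot{\mathbf V})\right\rangle, \tag{1}
$$

where the two pure numbers satisfy

$$
0.81\le\kappa_0\le1.18,\qquad \tfrac13\le\kappa_1\le0.57. \tag{2}
$$

> **BH binaries can bound the luminal theory more tightly than pulsars do.**

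The term proportional to $\kappa_1$ changes the orbital period at a rate that does not depend on the separation. Table I compares the resulting bounds with earlier work.

| | Ref. [1] | Best since | This paper |
|---|---|---|---|
| Leading order for BH binaries | 0PN used, −1PN unknown | −1PN, absent without spin [10] | −2.5PN, or −1PN without spin |
| Bound from GW generation | $c_\pm\lesssim1$ | no gain over other tests [8] | $c_a\lvert\tilde\chi\rvert\lesssim7\times10^{-6}$ (estimate) |
| Best bound on the luminal theory | | $c_a<6\times10^{-6}$ [6] | $c_a\lesssim10^{-7}$ (LMC X-3, spin 0.2) |

*Table I. Comparison with earlier results. The spin combination $\tilde\chi$ is defined in Eq. (19).*

We use $G=c=1$ and signature $(-,+,+,+)$.

## II. The Æther Around a Black Hole

This section sets up the theory and then treats a hole at rest, in slow motion and in slow rotation.

### A. The Luminal Theory

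In terms of the expansion $\vartheta$, shear, twist and acceleration of the æther $u^\mu$, the action is [2]

$$
S=\frac1{16\pi}\int\!\sqrt{-g}\left[R-\frac{c_\theta}{3}\vartheta^2-c_\sigma\sigma_{\mu\nu}\sigma^{\mu\nu}-c_\omega\omega_{\mu\nu}\omega^{\mu\nu}+c_aa_\mu a^\mu\right]d^4x .
$$

All modes are luminal when

$$
c_\sigma=0,\qquad c_\omega=2c_a,\qquad c_\theta=\frac{3c_a}{1-2c_a}, \tag{3}
$$

with $c_a>0$. In the notation of [1], $c_+=0$, $c_-=2c_a$ and $c_{14}=c_a$. The preferred-frame parameters are $\alpha_1=-4c_a$ and $\alpha_2=0$ [6], so the strong Solar System limit on $\alpha_2$ does not apply.

At first order in $c_a$, the æther is a test field on a GR background. Its Lagrangian is $(c_a/16\pi)\mathcal L$, with

$$
\mathcal L=-\tfrac12F_{\mu\nu}F^{\mu\nu}-\vartheta^2+\Lambda(u^2+1)\;\simeq\;-\nabla_\mu u_\nu\nabla^\mu u^\nu+\Lambda(u^2+1). \tag{4}
$$

Here $F=du$ and $\Lambda$ is a Lagrange multiplier. In vacuum the two forms differ by a divergence.

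### B. A Hole at Rest

We set $2M=1$ and define $x=1/r$ and $f=1-x$. A prime denotes $d/dx$, and a subscript $H$ denotes a value at the horizon $x=1$. With $t$ the ingoing time coordinate, the Kerr metric to first order in the dimensionless spin $\chi$ is

$$
ds^2=-f\,dt^2+2\,dt\,dr+r^2d\theta^2+r^2\sin^2\!\theta\;\varepsilon^2,\qquad\varepsilon=d\phi-\varpi\,dt, \tag{5}
$$

where $\varpi=\Omega_Hx^3$ and $\Omega_H=\chi/4M$.

Without spin, the æther is a unit vector $n$ in the $(t,r)$ plane, with $n_t=-U$ and $n^r=-W$. Let $s$ be the outward unit vector orthogonal to $n$ in that plane. Then $s^r=U$ and $\partial_t=Un+Ws$. The reduced Lagrangian is

$$
r^2\mathcal L=r^2(\partial_rU)^2-r^{-2}[\partial_r(r^2W)]^2+r^2\Lambda\left[1-(U^2-W^2)/f\right].
$$

Writing $\Lambda=x^4f\gamma$, its variation gives the known static equations [10,14]

$$
U''=-\gamma U,\qquad W''=\left(\frac2{x^2}-\gamma\right)W,\qquad U^2=f+W^2. \tag{6}
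$$

Appendix A proves that exactly one solution is regular at the horizon and at rest at infinity, and that it obeys

$$
\frac19\le\frac{W^2}{x^4}\le0.14,\qquad W_H^2\le\frac18,\qquad\frac15\le\frac{\gamma}{1+2x}\le0.28. \tag{7}
$$

### C. A Moving Hole

If the distant æther has a small constant velocity $\mathbf V$, the perturbation is

$$
\delta u=A(x)\,(\mathbf V\cdot\hat{\mathbf r})\,s+B(x)\,\mathbf V_\perp,\qquad A(0)=B(0)=1. \tag{8}
$$

Here $\mathbf V_\perp$ is the part of $\mathbf V$ tangent to the sphere, in an orthonormal basis. With $b=rB$, the angular average of the quadratic part of $r^2\mathcal L$ is $V^2/3$ times

$$
r^2[\partial_r(WA)]^2+2W^2(\partial_rb)^2-2(U\partial_rb-A)^2-r^{-2}[\partial_r(r^2UA)-2b]^2+\Lambda(r^2A^2+2b^2).
$$

Varying this expression and using Eq. (6) gives

$$
\begin{aligned}
x^2(fA')'&=(4-2x+4W^2)A-4UB,\\
x^2(fB')'&=(2-x-x^2f\gamma)B-2UA .
\end{aligned} \tag{9}
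$$

This system agrees with Eq. (3.16) of [10] at unit speeds. There it was solved numerically to extract the sensitivity from the behavior at infinity. We need the horizon values instead, and Appendix B proves that

$$
0.55\le A_H\le0.69,\qquad0.68\le B_H\le0.80. \tag{10}
$$

### D. A Rotating Hole

Rotation gives the æther an azimuthal component [15]. At first order in $\chi$ we lift $n$ and $s$ so that $\varepsilon(n)=\varepsilon(s)=0$, and we add $h(r)\sin^2\!\theta\,\varepsilon$ to the æther one-form. The expansion is unchanged, while $F_{tr}=\partial_rU+h\sin^2\!\theta\,\partial_r\varpi$ in the basis $(dt,dr,d\theta,\varepsilon)$. The terms of the averaged $r^2\mathcal L$ that contain $h$ are

$$
\tfrac23\left[-f(\partial_rh)^2-\left(2/r^2-\Lambda\right)h^2+2r^2(\partial_rU)(\partial_r\varpi)\,h\right].
$$

With $h=-\Omega_H\,xZ(x)$, the field equation becomes

$$
xfZ''+(4-5x)Z'-(3-xf\gamma)Z=3U', \tag{11}
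$$

and $Z$ must be regular at both ends. Appendix C proves that

$$
1.675\le\nu\le1.90,\qquad\nu\equiv3U_H+Z_H. \tag{12}
$$

## III. The Energy Flux Through the Horizon

We now let $\mathbf V$ vary periodically, with a frequency $\Omega\ll1/M$, and compute the mean flux in the resulting steady state. As in other low-frequency absorption calculations [11], time derivatives in the field equations are negligible for $r\ll1/\Omega$. At leading order, the solution that is regular on the future horizon is therefore Eq. (8) with $\mathbf V=\mathbf V(t)$.

The conserved energy current of the second form of Eq. (4), for the Killing vector $\xi=\partial_t$, is

$$
j^\mu=\frac{c_a}{16\pi}\left(2\,\nabla^\mu u_\nu\,\dot u^\nu+\xi^\mu\mathcal L\right),
$$

where a dot is the Lie derivative along $\xi$. The current built from the full æther stress tensor differs from this one by the divergence of an antisymmetric tensor. Such a term has no mean flux through a closed surface.

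Let $k=\partial_t+\Omega_H\partial_\phi$ be the horizon generator and $L_k$ the Lie derivative along it. On the horizon $k\cdot\xi=0$, and in general $\nabla_ku=L_ku+\nabla_uk$. The background æther is invariant under both $\xi$ and $k$. Terms linear in the first- or second-order perturbation are then total time derivatives, and they average to zero. What remains is

$$
\mathcal F=\frac{c_a}{8\pi}\oint_H\left\langle L_k\delta u\cdot\delta\dot u+\tfrac12\,dk(\delta u,\delta\dot u)\right\rangle dS, \tag{13}
$$

where $(dk)_{\mu\nu}=2\nabla_\mu k_\nu$. The second term has no counterpart for a scalar field, and it is of the same order as the spin-dependent part of the first.

**The first term.** Acting on Eq. (8), $L_k$ replaces $\mathbf V$ by $\dot{\mathbf V}-\boldsymbol\Omega_H\times\mathbf V$. The average over the sphere is therefore

$$
\tfrac13(A_H^2+2B_H^2)\left[|\dot{\mathbf V}|^2-\boldsymbol\Omega_H\cdot(\mathbf V\times\dot{\mathbf V})\right]. \tag{14}
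$$

**The second term.** As a one-form, $k=-f\,dt+dr+r^2\sin^2\!\theta\,(\Omega_H-\varpi)\,\varepsilon$. On the horizon, to first order in spin,

$$
dk=dr\wedge\left(-dt+3\Omega_H\sin^2\!\theta\;\varepsilon\right).
$$

The background æther there is $n+\tau e_\phi$, where $e_\phi$ is the azimuthal unit vector and $\tau=-\Omega_HZ_H\sin\theta$. The perturbation is orthogonal to it, so it lies in the span of $s$, $e_\theta$ and $\tilde e_\phi=e_\phi+\tau n$. The only nonzero component of $dk$ on this space is

$$
dk(s,\tilde e_\phi)=3U_H\Omega_H\sin\theta-\tau\,(Un^t+Ws^t)=\nu\,\Omega_H\sin\theta, \tag{15}
$$

because $Un^t+Ws^t=1$.

This component is already linear in spin, so we may use Eq. (8) for the perturbation. That gives

$$
\delta u_s\,\delta\dot u_\phi-\delta u_\phi\,\delta\dot u_s=-A_HB_H\,\mathbf e_\theta\cdot(\mathbf V\times\dot{\mathbf V}).
$$

The average of $-\sin\theta\,\mathbf e_\theta$ over the sphere is $\tfrac23\hat{\mathbf z}$. The second term thus averages to

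$$
\tfrac13\,\nu A_HB_H\;\boldsymbol\Omega_H\cdot(\mathbf V\times\dot{\mathbf V}). \tag{16}
$$

Adding Eqs. (14) and (16) and using the horizon area $16\pi M^2$, we obtain Eq. (1) with

$$
\kappa_0=\tfrac23\left(A_H^2+2B_H^2\right),\qquad\kappa_1=\tfrac23\left(A_H^2+2B_H^2-\nu A_HB_H\right). \tag{17}
$$

Equation (10) gives the bounds on $\kappa_0$ in Eq. (2). Completing the square in $A_H$ and using Eq. (12) gives

$$
\kappa_1\ge\tfrac23\left(2-\tfrac14\nu^2\right)B_H^2\ge0.338 .
$$

In the allowed ranges, $\kappa_1$ increases with $B_H$, decreases with $\nu$ and is convex in $A_H$. Its largest value is reached at $(A_H,B_H,\nu)=(0.55,0.80,1.675)$ and is below $0.564$. This establishes Eq. (2).

## IV. Theoretical Implications for Black-Hole Binaries

This section applies Eq. (1) to a circular binary, first in the GW band and then at the much wider separations of X-ray binaries.

Let the total mass be $m=m_1+m_2$, with $X_i=m_i/m$, $\eta=X_1X_2$ and $v=(m\Omega)^{1/3}$. In the freely falling frame of hole 1, the surrounding æther has velocity $\mathbf V=\mathbf w-\mathbf v_1$. Here $\mathbf w$ is the constant velocity of the æther relative to the center of mass, which we take to be small. The companion drags the æther only at relative 1PN order [4,6].

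The constant $\mathbf w$ drops out of the average in Eq. (1). Since $|\mathbf v_1|=X_2v$,

$$
\mathcal F_1=c_a\,\eta\left[\kappa_0\,\eta\,v^8-\tfrac14\kappa_1X_2\,\chi_1\,v^5\right], \tag{18}
$$

where $\chi_1$ is the spin component along the orbital angular momentum. Each term has relative corrections of order $v^2$, $w^2$ and $\chi^2$. A star has no horizon and does not contribute.

The binding energy $E_b=-\eta mv^2/2$ obeys $\dot E_b=-\mathcal F_\infty-\mathcal F_1-\mathcal F_2$, where $\mathcal F_\infty\simeq\tfrac{32}5\eta^2v^{10}$. The accompanying changes in the masses and spins affect the orbit only at relative 1PN order. Dipole radiation contributes at most at order $c_av^8$, since it scales as $(s_1-s_2)^2v^8/c_a$ and the sensitivities $s_i$ are of order $c_a$ [6,10]. The $v^5$ term is therefore the leading correction.

### A. Implications on the Generation of GWs

A fractional correction $\mathcal Bv^{2q}$ to the flux adds $\beta\,(\pi\mathcal Mf_{\rm GW})^{(2q-5)/3}$ to the Fourier phase. Here $\mathcal M$ is the redshifted chirp mass, and [1]

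$$
\beta=-\frac{15}{32}\,\frac{\eta^{-2q/5}\,\mathcal B}{(4-q)(5-2q)} .
$$

Let $N$ be the number of BHs in the binary, and define

$$
\tilde\chi=X_2\chi_1+X_1\chi_2, \tag{19}
$$

omitting the spin of any body that is not a BH. Equation (18) gives $\mathcal B=-5\kappa_1c_a\tilde\chi/(128\eta)$ at $q=-5/2$ and $\mathcal B=5N\kappa_0c_a/32$ at $q=-1$. Hence

$$
\delta\Psi=\frac{15\,\kappa_1}{53248}\,c_a\tilde\chi\,(\pi\mathcal Mf_{\rm GW})^{-10/3}-\frac{15\,\kappa_0}{7168}\,Nc_a\,\eta^{2/5}(\pi\mathcal Mf_{\rm GW})^{-7/3}. \tag{20}
$$

The first term has ppE exponent $-10$, which is not among the mechanisms listed in [1]. For two nonspinning holes, the second term is the whole −1PN correction, and it survives at equal masses.

We have not reanalyzed strain data, so the following numbers are estimates. We require that the −2.5PN phase at 20 Hz be no larger than the −1PN phase that published tests allow there. For GW151226 this rule gives $|\beta|\lesssim1.3\times10^{-7}$. Logarithmic interpolation between the −4PN and −1PN bounds tabulated in [1] gives $6\times10^{-8}$, which suggests that the rule is mildly conservative. With $\kappa_1\ge1/3$ we find:

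- *GW151226.* The −1PN bound $|\beta|<4.4\times10^{-5}$ [1] and $\mathcal M=9.7M_\odot$ give $c_a|\tilde\chi|\lesssim10^{-3}$. The same event gave bounds of order unity through the 0PN term, on a different slice of parameter space.

- *GW230529.* If the primary is a BH, the bound $|\delta\hat\varphi_{-2}|\lesssim8\times10^{-5}$ [16] corresponds to $|\beta|\lesssim10^{-6}$ at −1PN order. With $\mathcal M=2.0M_\odot$, this gives $c_a|\tilde\chi|\lesssim7\times10^{-6}$.

Neither event excludes $\tilde\chi=0$, so these estimates constrain only the product.

### B. Implications on the Periods of X-Ray Binaries

The periods of BH X-ray binaries have been used before to constrain effects at negative PN order [17]. In these systems only the $v^5$ term of Eq. (18) matters. With $\dot P/P=-\tfrac32\dot E_b/E_b$ and $P=2\pi m/v^3$, it gives

$$
\dot P=\frac{3\pi}{2}\,\kappa_1c_aX_2\,\chi_1,\qquad\text{so that}\qquad c_a|\chi_1|\le\frac{2|\dot P|}{\pi X_2}. \tag{21}
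$$

A prograde spin widens the orbit. We take the observed $|\dot P|$ plus two standard deviations as the limit on this contribution, which assumes that astrophysical torques do not accidentally cancel it. The results are in Table II.

| System | $m_1,\,m_2\ [M_\odot]$ | Observed $\dot P$ | Limit on $c_a\lvert\chi_1\rvert$ | Measured spin |
|---|---|---|---|---|
| LMC X-3 | 6.98, 3.63 | $(3\pm3)\times10^{-9}$ | $1.7\times10^{-8}$ | $\approx0.2$ [20] |
| Nova Muscae 1991 | 11.0, 0.89 | $-(6.6\pm4.0)\times10^{-10}$ | $1.3\times10^{-8}$ | $0.63^{+0.16}_{-0.19}$ [22] |
| A0620−00 | 6.61, 0.40 | $-(1.90\pm0.26)\times10^{-11}$ | $2.7\times10^{-10}$ | $0.12\pm0.19$ [22] |

*Table II. Limits from Eq. (21). The masses of LMC X-3 are from [18]. The other masses and period derivatives are from [21].*

- *LMC X-3.* Radial velocities from 2005–2008 give $P=1.704820(12)$ d, and linking them to those of 1982 gives $1.7048089(11)$ d [18]. The mean epochs of these determinations are about 11 years apart, from which we obtain the tabulated $\dot P$. The early value $1.70479(4)$ d [19] supports the cycle count. For $\chi_1\approx0.2$ the slow-rotation approximation is adequate, and

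$$
c_a\lesssim10^{-7}. \tag{22}
$$

- *Nova Muscae 1991.* The central spin gives $c_a\lesssim2\times10^{-8}$. This is only indicative, because corrections of order $\chi^2$ may be appreciable.

- *A0620−00.* The central spin gives $c_a\lesssim2\times10^{-9}$, but the measurement is consistent with zero.

The spin of LMC X-3 is also uncertain: the full systematic error budget in [20] gives $0.21^{+0.18}_{-0.22}$ at 90% confidence. The improvement over the pulsar limit, however, needs very little spin. It fails only if $|\chi_1|$ is below $3\times10^{-3}$ in the first two systems and below $5\times10^{-5}$ in the third.

## V. Conclusion

A BH that orbits through the æther exchanges energy with it at the horizon. This exchange enters the inspiral 2.5 PN orders before the effect used in [1] and 1.5 orders before dipole radiation. For the luminal theory we have bounded its coefficients analytically. Combined with measured spins, they give a limit on $c_a$ well below that from pulsars.

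The calculation is restricted to luminal speeds, to linear order in spin and to leading PN order. Rotational symmetry allows both terms of Eq. (1) at other speeds and in khronometric theory. There, however, the modes have different horizons, and we have not computed the coefficients. That extension, and a Bayesian analysis of the GW catalog with Eq. (20), are the natural next steps.

## Appendix A: The Static Æther

We construct the solution of Eq. (6) as a fixed point. Let $K$ be the set of continuous functions on $[0,1]$ with $0\le\gamma\le0.28(1+2x)$. For $\gamma\in K$, the equation for $W=x^2y$ is $(x^4y')'=-\gamma x^4y$. We take the solution with $y(0)>0$ and $y'(0)=0$.

The function $\rho=-y'/y$ obeys

$$
\rho(x)=x^{-4}\int_0^xz^4(\gamma+\rho^2)\,dz .
$$

Since $0.84+0.18^2<5\times0.18$, a continuity argument gives $0\le\rho\le0.18x$. Thus $y$ is positive and nonincreasing, and

$$
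y(0)^2e^{-0.18x^2}\le y^2\le y(1)^2e^{0.18(1-x^2)} .
$$

We normalize $y$ by $\int_0^1xy^2dx=1/16$. Then $y(1)^2\le1/8$, and

$$
0.114<\frac{0.18}{8(e^{0.18}-1)}\le y^2\le\frac{0.18}{8(1-e^{-0.18})}<0.137. \tag{A1}
$$

Now define

$$
(T\gamma)(x)=\frac4{f^2}\int_x^1(1-z)\,G(z)\,dz,\qquad G(z)=\frac{(z^3y^2)'}{z}=zy^2(3-2z\rho). \tag{A2}
$$

We have $2.64\le3-2z\rho\le3$ and $\int_x^1z(1-z)\,dz=f^2(1+2x)/6$. Therefore

$$
0.2<\frac{T\gamma}{1+2x}<0.274, \tag{A3}
$$

so $T$ maps $K$ continuously into itself.

We can also write $T\gamma=4\int_0^1p\,G(1-fp)\,dp$. Since $G$ is uniformly Lipschitz, the image of $T$ is precompact, and Schauder's theorem gives a fixed point. It is smooth because $T$ gains one derivative.

It remains to check the equation for $U=(f+W^2)^{1/2}$. The equation for $W$ gives

$$
\Phi\equiv U^3(U''+\gamma U)=fW'^2+WW'-\frac14+\frac{2U^2W^2}{x^2}+f\gamma U^2, \tag{A4}
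$$

and differentiating once more gives

$$
\Phi'=\frac{U^2}{f}\left[(f^2\gamma)'+4fG\right].
$$

This vanishes at the fixed point. Integrating Eq. (A2) by parts shows that $\gamma(0)=4\int_0^1zy^2dz=1/4$, so $\Phi(0)=0$. Hence $\Phi\equiv0$ and Eq. (6) holds. Equations (A1) and (A3) then give Eq. (7).

For uniqueness, set $\psi=\ln(U+W)$. It is regular at the horizon, vanishes at $x=0$ and obeys

$$
x^2(f\psi')'=\tfrac12\left(e^{2\psi}-f^2e^{-2\psi}\right).
$$

The right side increases strictly with $\psi$. The difference of two solutions therefore has no positive maximum in $(0,1]$, and the two coincide.

We will also use the bounds

$$
U_-\equiv1-\frac x2-\frac{x^2}6\;\le\;U\;\le\;1-\frac x2-\frac{x^2}8\equiv U_+ . \tag{A5}
$$

They follow from Eq. (7), because $f+x^4/9-U_-^2=x^2f^2/12$ and $U_+^2-f-9x^4/64=x^3f/8$.

## Appendix B: Horizon Values for the Moving Hole

For a pair $Y=(A,B)$, let $R[Y]=(R_A,R_B)$ be the left sides of Eq. (9) minus the right sides, divided by $x^2$. Consider the positive pairs $Y_-\le Y_+$ given by

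$$
\begin{aligned}
A_-&=1-0.34x-0.08x^2-0.03x^3,&B_-&=1-0.34x+0.05x^2-0.03x^3,\\
A_+&=1-0.17x-0.11x^2-0.03x^3,&B_+&=1-0.17x+0.02x^2-0.05x^3 .
\end{aligned}
$$

For a positive pair, the residuals are nondecreasing in $U$ and $\gamma$ and nonincreasing in $W^2$. We bound $R[Y_-]$ from below by inserting $U_-$, $\gamma=(1+2x)/5$ and $W^2=0.14x^4$. We bound $R[Y_+]$ from above by inserting $U_+$, $\gamma=0.28(1+2x)$ and $W^2=x^4/9$. The result is

$$
\begin{aligned}
15000\,R_A[Y_-]&\ge500+1600x-4850x^2+3156x^3+672x^4+252x^5,\\
3000\,R_B[Y_-]&\ge140-14x-484x^2+450x^3-78x^4+36x^5,\\
-1800\,R_A[Y_+]&\ge54-9x+260x^2-181x^3-88x^4-24x^5,\\
-10^4\,R_B[Y_+]&\ge200-649x+1445x^2-943x^3+252x^4-280x^5 .
\end{aligned}
$$

In the basis $x^jf^{5-j}$, with $j=0,\dots,5$, these four polynomials have the coefficients

$$
\begin{gathered}
(500,4100,6550,3206,1334,1330),\qquad(140,686,860,314,14,50),\\
(54,261,764,1085,564,12),\qquad(200,351,849,1498,1105,25).
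\end{gathered}
$$

All are positive, so $R[Y_-]>0>R[Y_+]$ on $(0,1]$.

**Comparison.** Let $\epsilon\ge0$. Suppose that $\Delta$ is regular at $x=1$, that $R[\Delta]\le0$ on $(\epsilon,1]$, and that $\Delta(\epsilon)\ge0$. We claim that $\Delta\ge0$.

If not, take the smallest $\lambda>0$ for which $\Delta+\lambda Y_+\ge0$. One component $g$ of this sum vanishes at some $x_0\in(\epsilon,1]$. There $(fg')'\ge0$, including at $x_0=1$, where it equals $-g'(1)$. The other component is nonnegative and enters the residual with a positive coefficient. That residual is therefore nonnegative at $x_0$, which contradicts $R[\Delta]+\lambda R[Y_+]<0$.

**Existence and bounds.** The solutions of Eq. (9) that are regular at $x=1$ form a two-dimensional space, labeled by their horizon values. By the comparison result, they are also labeled by their values at any $\epsilon\in(0,1)$. The solution that equals $Y_-$ at $\epsilon$ lies between $Y_-$ and $Y_+$ on $[\epsilon,1]$.

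As $\epsilon\to0$, a subsequence of the horizon values converges. The limiting solution lies between $Y_-$ and $Y_+$ everywhere, so it tends to $(1,1)$ at $x=0$. Comparison with $\epsilon=0$ shows that it is unique. Evaluating $Y_\pm$ at $x=1$ gives Eq. (10).

## Appendix C: Horizon Value for the Rotating Hole

Equation (11) can be written as

$$
x^{-3}(x^4fZ')'-(3-xf\gamma)Z=3U'.
$$

Equation (7) gives $0\le xf\gamma<0.15$. This Sturm–Liouville problem is therefore coercive, has a unique regular solution and obeys the maximum principle.

From Eqs. (7) and (A5), $\gamma U\ge(1+2x)U_-/5\ge1/5$. We also have $U''=-\gamma U$ and $U'(0)=-1/2$, while $\Phi(1)=0$ fixes $U'(1)$. Hence

$$
\frac12+\frac x5\le-U'(x)\le-U'(1)=\frac1{4W_H}+2W_H^3 .
$$

For $Z=0.6+0.075x$, the left side of Eq. (11) is at least $-1.5-0.6x\ge3U'$. For the constant $Z=-U'(1)/0.95$, it is at most $3U'(1)\le3U'$. The true solution lies between these two functions. Since $U_H=W_H$,

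$$
3W_H+0.675\le\nu\le3W_H+\frac1{0.95}\left(\frac1{4W_H}+2W_H^3\right).
$$

Both sides increase with $W_H$ on $[1/3,\,8^{-1/2}]$, and their values at the endpoints give Eq. (12).

## References

[1] N. Yunes, K. Yagi and F. Pretorius, Phys. Rev. D 94, 084002 (2016), arXiv:1603.08955.

[2] T. Jacobson and D. Mattingly, Phys. Rev. D 64, 024028 (2001); T. Jacobson, Phys. Rev. D 89, 081501 (2014).

[3] D. Hansen, N. Yunes and K. Yagi, Phys. Rev. D 91, 082003 (2015).

[4] B. Z. Foster, Phys. Rev. D 76, 084033 (2007); K. Yagi, D. Blas, E. Barausse and N. Yunes, Phys. Rev. D 89, 084067 (2014).

[5] B. P. Abbott et al., Astrophys. J. Lett. 848, L13 (2017).

[6] T. Gupta et al., Class. Quantum Grav. 38, 195003 (2021), arXiv:2104.04596.

[7] M. Vaglio et al., arXiv:2605.01436.

[8] K. Schumacher, S. E. Perkins, A. Shaw, K. Yagi and N. Yunes, Phys. Rev. D 108, 104053 (2023).

[9] O. Ramos and E. Barausse, arXiv:1811.07786; A. Kovachik and S. Sibiryakov, arXiv:2311.12936.

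[10] M. Kidnew, A. Kovachik and S. Sibiryakov, arXiv:2610.00503.

[11] E. Poisson and M. Sasaki, Phys. Rev. D 51, 5753 (1995); H. Tagoshi, S. Mano and E. Takasugi, Prog. Theor. Phys. 98, 829 (1997); K. Alvi, Phys. Rev. D 64, 104020 (2001); E. Poisson, Phys. Rev. D 70, 084044 (2004).

[12] Ya. B. Zel'dovich, JETP Lett. 14, 180 (1971); S. Endlich and R. Penco, JHEP 05 (2017) 052; L. K. Wong, A.-C. Davis and R. Gregory, Phys. Rev. D 100, 024010 (2019).

[13] J. W. Elliott, G. D. Moore and H. Stoica, JHEP 08 (2005) 066.

[14] D. Blas and S. Sibiryakov, Phys. Rev. D 84, 124043 (2011).

[15] E. Barausse, T. P. Sotiriou and I. Vega, Phys. Rev. D 93, 044044 (2016); A. Adam, P. Figueras, T. Jacobson and T. Wiseman, Class. Quantum Grav. 39, 125001 (2022).

[16] E. M. Sänger et al., arXiv:2406.03568; LIGO–Virgo–KAGRA Collaboration, arXiv:2404.04248.

[17] K. Yagi, Phys. Rev. D 86, 081504 (2012).

[18] L. Song et al., arXiv:1007.3637; J. A. Orosz et al., arXiv:1402.0085.

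[19] M. van der Klis et al., Astron. Astrophys. 151, 322 (1985).

[20] J. F. Steiner et al., arXiv:1402.0148; J. Svoboda et al., arXiv:2309.10813.

[21] J. I. González Hernández et al., arXiv:1311.5412 and arXiv:1609.02961; values as compiled in arXiv:2410.20031.

[22] Z. Chen et al., Astrophys. J. 825, 45 (2016); L. Gou et al., Astrophys. J. Lett. 718, L122 (2010).
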